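\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_1}

\title[Entropy minimality of spaces of graph homomorphisms]{Entropy minimality of spaces of graph homomorphisms whose domains are integer lattices}
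\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a finite graph $H$, the graph homomorphisms $\mathbb{Z}^d\to H$ form a shift of finite type, called a hom-shift.
A shift space is entropy minimal if all its proper subshifts have strictly smaller entropy.
Chandgotia proved that the hom-shift of a connected simple graph without four-cycles is entropy minimal, and conjectured that for $d=2$ this holds for every connected graph.
We prove the conjecture, in every dimension and with an explicit lower bound on the loss of entropy.
For this purpose, we fold an invariant measure, without lowering its entropy, until the values on a large sphere lift to a box with positive probability, and then we contract the box along the $\ell^1$-norm.
It also follows that equilibrium states of symmetric edge weights have full support, and that the Garden of Eden theorem holds for these shifts.
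\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
Throughout, graphs are undirected and may have loops, but not multiple edges.
We regard $\Z^d$ as a graph in which $u$ and $v$ are adjacent when $\norm{u-v}=1$, and its subsets as induced subgraphs.
We write $\Hom(G,H)$ for the set of \emph{graph homomorphisms} $G\to H$, that is, of maps $V(G)\to V(H)$ sending edges to edges.
For a finite graph $H$, the compact space $\Hom(\Z^d,H)$, with the action of $\Z^d$ by translations, is the \emph{hom-shift} of $H$.
Proper colorings and the hard-core and Widom--Rowlinson models are examples.

A \emph{subshift} is a nonempty closed subset which is invariant under translations.
Put $Q_n=\{0,1,\dots,n\}^d$.
The \emph{entropy} of a subshift $Y$ is
\[
h(Y)=\lim_{n\to\infty}\frac{1}{|Q_n|}\log\bigl|\{\,y|_{Q_n}\mid y\in Y\,\}\bigr|,
\]
and a subshift $X$ is \emph{entropy minimal} \cite{CoSm93} if $h(Y)<h(X)$ for every subshift $Y\subsetneq X$.
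Equivalently, every measure of maximal entropy on $X$ has full support.
For irreducible shifts of finite type in dimension one, this property is a basic consequence of Perron--Frobenius theory \cite[Section~4.4]{LiMa95}.
In higher dimensions it follows from strong mixing conditions, such as the uniform filling property \cite{Sch10}, but not from weaker ones, such as block gluing \cite{BPS10}.

Many hom-shifts satisfy no strong mixing condition.
For instance, when $q\leq d+1$, there are proper $q$-colorings of $\Z^d$ which are \emph{frozen}, meaning that they cannot be altered on any finite set \cite{ABCMS21}.
Nevertheless, Chandgotia \cite{Cha17} proved that $\Hom(\Z^d,H)$ is entropy minimal if $H$ is a connected simple graph without four-cycles.
In the same paper he conjectured that, for $d=2$, connectedness alone is sufficient.
We prove this conjecture, and we do so in all dimensions.

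\begin{theorem}
\label{thm:main}
Let $H$ be a finite connected graph with at least one edge and let $d\geq 1$.
Then $X=\Hom(\Z^d,H)$ is entropy minimal.
Moreover, there is a constant $C=C(d,H)$ such that, if $n\geq 1$ and some homomorphism $Q_n\to H$ does not occur in a subshift $Y\subseteq X$, then
\[
h(Y)\leq h(X)-\exp(-Cn^{3d}).
\]
\end{theorem}

If $H$ has several components containing an edge, then one of them carries all the entropy, so connectedness is needed.
We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:gap}, which allows weights on the edges of $H$ and shows that all the resulting equilibrium states have full support.

A \emph{cellular automaton} on $X$ is a continuous map $X\to X$ commuting with translations.
It is \emph{pre-injective} if it separates any two distinct points which differ at only finitely many sites.
By a standard argument, Theorem~\ref{thm:main} yields the following Garden of Eden theorem, known previously for strongly irreducible shifts of finite type \cite{Fio03}.

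\begin{corollary}
\label{cor:GoE}
Let $H$ and $d$ be as in Theorem~\ref{thm:main}.
Then a cellular automaton on $\Hom(\Z^d,H)$ is surjective if and only if it is pre-injective.
\end{corollary}

Our plan resembles that of Fujii, Iwamasa, Kimura, Nozaki, and Suzuki \cite{FIKNS24} on homomorphisms to cycles.
They first \emph{lift} to an explicit subcomplex of a cubical lattice, and then \emph{contract} that subcomplex by lowering the $\ell^1$-norm one unit at a time.
In our setting, the second step reads as follows.
Suppose that the values of a homomorphism on a large sphere around $Q_n$ lift to $Q_n$, in the sense that they are given by the nearest-point map to $Q_n$ followed by a homomorphism $Q_n\to H$.
Then, by spreading a contraction of $Q_n$ over concentric spheres, we can refill the inside so as to place a prescribed pattern on $Q_n$.

The difficulty lies in the first step.
The lift in \cite{FIKNS24} relies on the absence of four-cycles in $H$, and a general $H$ supplies no such lift.
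We therefore produce one by changing the measure.
We fold an invariant measure across a sequence of coordinate and diagonal hyperplanes which do not meet $Q_n$.
A fold cannot lower the entropy, and it does not affect the distribution on $Q_n$.
After suitably chosen folds, the values on the sphere lift to $Q_n$ with positive probability.
If a pattern were missing on $Q_n$, then resampling the inside of the sphere would gain entropy, and so the original measure cannot have had maximal entropy.

\subsection*{Related work}
The closest earlier result is that of Chandgotia \cite{Cha17} quoted above.
Its proof lifts homomorphisms to the universal cover of $H$ and studies the slopes of the resulting height functions.
For the graphs treated there and $d\geq 2$, Chandgotia and Thorat \cite{ChTh26} have recently shown that the hom-shift does not even contain a strongly irreducible subshift.
For strongly irreducible shifts of finite type, the loss of entropy caused by forbidding one pattern was estimated by Pavlov \cite{Pav11}.
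Theorem~\ref{thm:main} needs neither hypothesis.
In particular, it covers proper $q$-colorings of $\Z^d$ throughout the range $4\leq q\leq d+1$, where both hypotheses fail.

Several of our ingredients have appeared elsewhere.
Folding a measure is an entropic form of reflection positivity \cite{FILS78}, which Chandgotia and Meyerovitch \cite{ChMe21} applied to hom-shifts in order to show that patterns with checkerboard boundary have full entropy.
The contraction in Lemma~\ref{lem:tau} and its use for extending patterns also occur in \cite{ChMe21}, and walks of the kind used in Lemma~\ref{lem:walk} are studied in \cite{ChMa18}.
Gluing conditionally independent copies is a known way of bounding numbers of homomorphisms from below \cite{KoRo11}, and sequences of folds in a reflection group are used in \cite{CoLe17}.
Lemma~\ref{lem:resample} is a quantitative form of the Lanford--Ruelle theorem \cite{LaRu69}.
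What is new here is Proposition~\ref{prop:lift}, which surrounds an \emph{unchanged} box by a flexible boundary at no cost in entropy.
We prove all of these statements, and assume only basic facts about entropy and the variational principle.

\subsection*{Outline of the paper}
Section~\ref{sec:Preliminaries} fixes notation, proves two lemmas on entropy, and introduces the spheres around a box.
In Section~\ref{sec:Construction}, we fold measures and construct the lift (Proposition~\ref{prop:lift}).
In Section~\ref{sec:Contraction}, we contract the box and refill the inside of the sphere (Proposition~\ref{prop:fill}).
In Section~\ref{sec:Determining}, we combine the two to obtain Theorem~\ref{thm:gap}, and derive the results stated above.

\section{Preliminaries}
\label{sec:Preliminaries}
From now on, we fix $d\geq 1$ and a finite connected graph $H$ with at least one edge, and we put $q=|V(H)|$ and $X=\Hom(\Z^d,H)$.
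For $a,b\in V(H)$, we write $a\equiv b$ if $H$ has a walk of even length from $a$ to $b$.
Since $H$ is connected, for every vertex $a$ and every edge $bb'$ we have $a\equiv b$ or $a\equiv b'$.

The standard basis of $\Z^d$ is $e_1,\dots,e_d$.
For a finite set $D\subseteq\Z^d$, let $\partial D$ be the set of sites of $D$ having a neighbor outside $D$, and let $D^\circ=D\setminus\partial D$.
A \emph{pattern} on $D$ is a map $p\colon D\to V(H)$, and $[p]=\{\,x\in X\mid x|_D=p\,\}$ is its cylinder.
For $n\geq 1$, every homomorphism $Q_n\to H$ extends to $\Z^d$, because replacing each coordinate by its distance to $2n\Z$ is a homomorphism $\Z^d\to Q_n$ fixing $Q_n$.

We also fix a symmetric function $J\colon V(H)^2\to\R$.
The reader interested only in Theorem~\ref{thm:main} may take $J=0$.
For a finite set $A\subseteq\Z^d$ and $p\in\Hom(A,H)$, let $J(p)$ be the sum of $J\bigl(p(u),p(v)\bigr)$ over the edges $uv$ of $A$.
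The \emph{pressure} is
\[
P=\lim_{N\to\infty}\frac{1}{|Q_N|}\log\sum_{p\in\Hom(Q_N,H)}e^{J(p)};
\]
the limit exists by the usual subadditivity argument, and equals $h(X)$ when $J=0$.

A \emph{measure} means a Borel probability measure on $X$.
It is \emph{$M$-periodic} if it is preserved by the translations in $M\Z^d$, and \emph{invariant} if it is $1$-periodic.
The marginal of $\mu$ on $A\subseteq\Z^d$ is denoted by $\mu_A$, and Shannon entropy by $\Ent$.
If $\mu$ is periodic and $x$ has law $\mu$, we put
\[
h(\mu)=\lim_{N\to\infty}\frac{\Ent(x|_{Q_N})}{|Q_N|},\qquad
e(\mu)=\lim_{N\to\infty}\frac{\E J(x|_{Q_N})}{|Q_N|},\qquad
\df(\mu)=P-h(\mu)-e(\mu).
\]
We call $\df(\mu)$ the \emph{deficiency} of $\mu$.
By Jensen's inequality, a random element $\omega$ of a finite set $\Omega$ and a function $W\colon\Omega\to[0,\infty)$ satisfy
\begin{equation}
\label{eqn:Jensen}
\Ent(\omega)+\E\log W(\omega)\leq\log\sum_{a\in\Omega}W(a).
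\end{equation}
Hence $\df(\mu)\geq 0$.
The variational principle \cite{Rue04} says that invariant measures of deficiency zero exist; they are the \emph{equilibrium states} of $J$.
It also says that every subshift $Y$ carries an invariant measure $\mu$ with $h(\mu)=h(Y)$.

If a function on the sites or on the edges of $\Z^d$ is invariant under a subgroup of finite index, its \emph{mean} is its average over the orbits of that subgroup.
This does not depend on the subgroup chosen.
For example, $e(\mu)$ is $d$ times the mean of the function $uv\mapsto\E J\bigl(x(u),x(v)\bigr)$.
The following well-known formula expresses $h(\mu)$ as a mean too.

\begin{lemma}
\label{lem:past}
Let $\prec$ be a translation-invariant total order on $\Z^d$, and let $x$ have a periodic law $\mu$.
Then $h(\mu)$ is the mean of the function
\[
\eta(v)=\Ent\bigl(x(v)\bigm| x(u),\ u\prec v\bigr).
\]
\end{lemma}
\begin{proof}
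Define $\eta_\rho(v)$ in the same way, conditioning only on the sites $u\prec v$ with $\norm{u-v}\leq\rho$.
As $\rho\to\infty$, the function $\eta_\rho$ decreases to $\eta$, uniformly by periodicity.
The chain rule gives
\[
\Ent(x|_{Q_N})=\sum_{v\in Q_N}\Ent\bigl(x(v)\bigm| x(u),\ u\prec v,\ u\in Q_N\bigr).
\]
The term indexed by $v$ lies between $\eta(v)$ and $\log q$.
For fixed $\rho$, it is at most $\eta_\rho(v)$ for all but $O(N^{d-1})$ sites $v$.
Divide by $|Q_N|$, let $N\to\infty$, and then let $\rho\to\infty$.
\end{proof}

Let $D\subseteq\Z^d$ be finite.
If a pattern $\xi$ on $\partial D$ extends to a homomorphism on $D$, let $\gamma_\xi$ be the probability distribution on the extensions $f\in\Hom(D,H)$ of $\xi$ which is proportional to $e^{J(f)}$.
Since $D$ has at most $d|D|$ edges, every such $f$ satisfies
\begin{equation}
\label{eqn:gamma}
\gamma_\xi(f)\geq\bigl(q\,e^{2d\max|J|}\bigr)^{-|D|}.
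\end{equation}
For a measure $\nu$, let $\nu_D^*$ be the average of $\gamma_\xi$ when $\xi$ has law $\nu_{\partial D}$.
Thus $\nu_D^*$ arises from $\nu_D$ by resampling $D^\circ$.
The next lemma says that resampling has little effect if the deficiency is small.

\begin{lemma}
\label{lem:resample}
Let $\nu$ be $M$-periodic, and suppose that the translates of $D$ under $M\Z^d$ are pairwise disjoint.
Then every $\mathcal{E}\subseteq\Hom(D,H)$ satisfies
\[
\nu_D^*(\mathcal{E})\leq\nu_D(\mathcal{E})+\sqrt{M^d\,\df(\nu)}.
\]
\end{lemma}
\begin{proof}
Let $J^\circ(f)$ be the part of the sum $J(f)$ coming from the edges which meet $D^\circ$, and let $Z(\xi)$ be the sum of $e^{J^\circ(f)}$ over the extensions $f$ of $\xi$.
Then $\gamma_\xi(f)=e^{J^\circ(f)}/Z(\xi)$.
If $x$ has law $\nu$, the relative entropy of $\nu_D$ with respect to $\nu_D^*$ is therefore
\[
\delta=\E\log Z(x|_{\partial D})-\E J^\circ(x|_D)-\Ent\bigl(x|_{D^\circ}\bigm| x|_{\partial D}\bigr).
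\]
By Pinsker's inequality, $|\nu_D^*(\mathcal{E})-\nu_D(\mathcal{E})|\leq\sqrt{\delta/2}$.
So it is enough to prove $\delta\leq M^d\,\df(\nu)$.

Let $D_1,\dots,D_m$ be the translates of $D$ under $M\Z^d$ which lie in $Q_N$, and put $A=Q_N\setminus\bigcup_iD_i^\circ$.
Each $\partial D_i$ lies in $A$.
Each edge of $Q_N$ either lies in $A$, or meets exactly one $D_i^\circ$ and lies in $D_i$.
Hence
\[
\sum_{p\in\Hom(Q_N,H)}e^{J(p)}=\sum_{a\in\Hom(A,H)}e^{J(a)}\prod_{i=1}^mZ(a|_{\partial D_i}),
\]
where $D_i$ is identified with $D$ by translation.
By \eqref{eqn:Jensen} and periodicity, the logarithm of the right-hand side is at least
\begin{align*}
\Ent(x|_A)+\E J(x|_A)+\sum_{i=1}^m\E\log Z(x|_{\partial D_i})
&=\Ent(x|_A)+\sum_{i=1}^m\Ent\bigl(x|_{D_i^\circ}\bigm| x|_{\partial D_i}\bigr)+\E J(x|_{Q_N})+m\delta\\
&\geq\Ent(x|_{Q_N})+\E J(x|_{Q_N})+m\delta.
\end{align*}
As $N\to\infty$, we have $m/|Q_N|\to M^{-d}$, and we obtain $P\geq h(\nu)+e(\nu)+\delta M^{-d}$.
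\end{proof}

We shall apply Lemma~\ref{lem:resample} to the following neighborhoods of a box.

\begin{definition}
\label{def:sphere}
Let $n,R\geq 1$.
\begin{enumerate}[label={(\arabic*)}]
\item Define $c\colon\Z^d\to Q_n$ by $c(v)_i=\min\{n,\max\{0,v_i\}\}$, and put $t(v)=\norm{v-c(v)}$.
Thus $c(v)$ is the point of $Q_n$ nearest to $v$, and $t(v)$ is the distance between them.
\item Put $D_{n,R}=\{\,v\in\Z^d\mid t(v)\leq R\,\}$.
Its boundary $\partial D_{n,R}$ is the \emph{sphere} $\{\,v\in\Z^d\mid t(v)=R\,\}$; see Figure~\ref{fig:sphere}.
\item For $r\in\Hom(Q_n,H)$, let $\widehat r$ be the pattern $v\mapsto r\bigl(c(v)\bigr)$ on $\partial D_{n,R}$.
We say that patterns of this form \emph{lift to $Q_n$}.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (0,0) rectangle (3,3);
\draw[gray!50] (-2.5,-2.5) grid (5.5,5.5);
\draw[thick] (0,0) rectangle (3,3);
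\foreach \i in {0,1,2,3}{
  \fill (-2,\i) circle (4pt); \draw[->,shorten >=2pt] (-2,\i) -- (0,\i);
  \fill (5,\i) circle (4pt);  \draw[->,shorten >=2pt] (5,\i) -- (3,\i);
  \fill (\i,-2) circle (4pt); \draw[->,shorten >=2pt] (\i,-2) -- (\i,0);
  \fill (\i,5) circle (4pt);  \draw[->,shorten >=2pt] (\i,5) -- (\i,3);
}
\fill (-1,-1) circle (4pt); \draw[->,shorten >=3pt] (-1,-1) -- (0,0);
\fill (4,-1) circle (4pt);  \draw[->,shorten >=3pt] (4,-1) -- (3,0);
\fill (-1,4) circle (4pt);  \draw[->,shorten >=3pt] (-1,4) -- (0,3);
\fill (4,4) circle (4pt);   \draw[->,shorten >=3pt] (4,4) -- (3,3);
\node at (1.5,1.5) {$Q_3$};
\end{tikzpicture}
\caption{The sphere $\partial D_{3,2}$ (dots) and the map $c$ (arrows) for $d=2$.}
\label{fig:sphere}
\end{figure}

Reflection arguments produce configurations with mirror symmetries.
The next example shows that symmetry in coordinate hyperplanes need not give any flexibility.
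This is why diagonal hyperplanes enter our construction.

\begin{example}
\label{ex:frozen}
Let $d=3$ and let $H=K_4$, with vertex set the group $(\Z/2\Z)^2=\{0,g_1,g_2,g_3\}$.
The coloring $x(v)=v_1g_1+v_2g_2+v_3g_3$ is preserved by the reflection in every plane $\{v_i=a\}$ with $a\in\Z$.
Yet it is frozen.
Indeed, suppose that $y\in X$ differs from $x$ on a finite nonempty set, and take $v$ in this set with $v_1+v_2+v_3$ maximal.
Then $y(v+e_i)=x(v)+g_i$ for $i=1,2,3$, which forces $y(v)=x(v)$, a contradiction.
\end{example}

\section{Construction of the lift}
\label{sec:Construction}
The goal of this section is to turn an invariant measure into a periodic one under which the values on a sphere lift to $Q_n$ with positive probability.
There are three steps.
\begin{itemize}
\item We fold a periodic measure across one hyperplane without increasing its deficiency (Proposition~\ref{prop:fold}).
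\item We find a composite of folds which fixes $Q_n$ and agrees with $c$ on the sphere (Lemma~\ref{lem:folds}).
\item We apply these folds to the measure, in the reverse order (Proposition~\ref{prop:lift}).
\end{itemize}

A \emph{root} is a vector of the form $\pm e_i$, or $\pm e_i\pm e_j$ with $i\neq j$.
For a root $\alpha$ and an integer $a$, the reflection
\[
s_{\alpha,a}(v)=v-\frac{2\bigl(\langle\alpha,v\rangle-a\bigr)}{\langle\alpha,\alpha\rangle}\,\alpha
\]
is a signed permutation of the coordinates followed by an integer translation.
So it is an automorphism of the graph $\Z^d$.
The \emph{fold} $\varphi_{\alpha,a}\colon\Z^d\to\Z^d$ is defined by
\[
\varphi_{\alpha,a}(v)=\begin{cases}
v&\text{if $\langle\alpha,v\rangle\leq a$, and}\\
s_{\alpha,a}(v)&\text{if $\langle\alpha,v\rangle\geq a$.}
\end{cases}
\]
The property of roots that matters below is that $\langle\alpha,\cdot\rangle$ is integer-valued and changes by at most $1$ along an edge.
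Thus no edge joins the two open sides of the hyperplane $\{\langle\alpha,\cdot\rangle=a\}$.

\begin{proposition}
\label{prop:fold}
Let $\mu$ be an $M$-periodic measure, let $\varphi=\varphi_{\alpha,a}$ be a fold, and put
\[
S=\{\,v\in\Z^d\mid a-M\leq\langle\alpha,v\rangle\leq a\,\}.
\]
Then there is a $2M$-periodic measure $\nu$ with the following properties.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item We have $\nu_S=\mu_S$.
\item For every pattern $p$ on a finite set $A\subseteq S$, the pattern $p\circ\varphi$ on $\varphi^{-1}(A)$ satisfies $\nu[p\circ\varphi]\geq\mu[p]^2$.
\item We have $\df(\nu)\leq\df(\mu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\ell=\langle\alpha,\cdot\rangle$ and $s=s_{\alpha,a}$.
Put $b=2M\alpha/\langle\alpha,\alpha\rangle$, so that $b\in M\Z^d$ and $\ell(b)=2M$.
For $j\in\Z$, consider the hyperplane and the slab
\[
L_j=\{\,v\mid\ell(v)=a+jM\,\},\qquad S_j=\{\,v\mid a+(j-1)M\leq\ell(v)\leq a+jM\,\}.
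\]
Then $S_0=S$ and $S_j\cap S_{j+1}=L_j$, and every edge of $\Z^d$ lies in some $S_j$.
Define graph isomorphisms $g_j\colon S_j\to S$ by
\[
g_{2i}(v)=v-ib,\qquad g_{2i+1}(v)=s(v-ib)\qquad(i\in\Z).
\]
The reflection $s$ is the identity on $L_0$ and the translation by $-b$ on $L_1$.
Hence $g_j$ and $g_{j+1}$ agree on $L_j$.
They map it onto $L_0$ if $j$ is even, and onto $L_{-1}$ if $j$ is odd.

\emph{The measure.}
Let $(\xi_j)_{j\in\Z}$ be the following Markov chain on $\Hom(S,H)$.
Each $\xi_j$ has law $\mu_S$.
Given $(\xi_i)_{i\leq j}$, we sample $\xi_{j+1}$ from $\mu_S$ conditioned to agree with $\xi_j$ on $g_j(L_j)$, using regular conditional distributions.
Both transition kernels preserve $\mu_S$, so the two-sided chain exists, and its law is unchanged by the shift $j\mapsto j+2$.
Almost surely, the formula
\[
y(v)=\xi_j\bigl(g_j(v)\bigr)\qquad(v\in S_j)
\]
defines an element $y$ of $X$.
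Let $\nu$ be its law.

Put $\Lambda=\{\,u\in M\Z^d\mid\ell(u)=0\,\}$.
Translations in $\Lambda$ preserve $\mu_S$, $L_0$, and $L_{-1}$, and commute with every $g_j$.
So they preserve $\nu$.
The translation by $b$ also preserves $\nu$, since $g_{j+2}(v+b)=g_j(v)$.
If $v\in 2M\Z^d$, then $\ell(v)=2Mi$ for some $i\in\Z$, and $v-ib\in\Lambda$.
Therefore $\nu$ is $2M$-periodic.

\emph{Properties \textup{(1)} and \textup{(2)}.}
The first holds because $y|_S=\xi_0$.
For the second, note that $\varphi^{-1}(A)=A\cup s(A)$, and that $y\in[p\circ\varphi]$ if and only if $\xi_0|_A=\xi_1|_A=p$.
Given their common restriction to $L_0$, the variables $\xi_0$ and $\xi_1$ are independent and identically distributed.
Thus
\[
\nu[p\circ\varphi]=\E\Bigl[\Pr\bigl(\xi_0|_A=p\bigm|\xi_0|_{L_0}\bigr)^2\Bigr]\geq\mu[p]^2.
\]

\emph{Property \textup{(3)}.}
Let $\prec^+$ and $\prec^-$ be the orders on $\Z^d$ which compare lexicographically the vectors $(\ell(v),v_1,\dots,v_d)$ and $(-\ell(v),v_1,\dots,v_d)$, respectively.
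Both are translation-invariant.
Let $x$ have law $\mu$, and let $\eta^+$ and $\eta^-$ be the functions of Lemma~\ref{lem:past} for $x$ and these two orders.
Let $\theta$ be the corresponding function for $y$ and $\prec^+$.
We claim that
\begin{equation}
\label{eqn:theta}
\theta(v)\geq\eta^+(v)\quad\text{for $v\in S_0\setminus L_{-1}$},\qquad
\theta(v)\geq\eta^-\bigl(s(v)\bigr)\quad\text{for $v\in S_1\setminus L_0$}.
\end{equation}
Let $j\in\{0,1\}$ and $v\in S_j\setminus L_{j-1}$.
The sites $u\prec^+v$ include all of $L_{j-1}$, and those outside $S_j$ lie in slabs $S_i$ with $i<j$.
Given $y|_{L_{j-1}}$, the variable $\xi_j$ is independent of $(\xi_i)_{i<j}$.
It follows that
\[
\theta(v)=\Ent\bigl(y(v)\bigm| y(u),\ u\prec^+v,\ u\in S_j\bigr).
\]
Now $g_0$ is the identity.
The map $g_1=s$ reverses the order of the level sets of $\ell$ and acts on each of them as a translation, so it carries $\prec^+$ to $\prec^-$.
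Since $\xi_j$ has law $\mu_S$, we get
\[
\theta(v)=\Ent\bigl(x(g_j(v))\bigm| x(u),\ u\prec^\pm g_j(v),\ u\in S\bigr),
\]
with the sign $+$ for $j=0$ and $-$ for $j=1$.
Dropping the restriction $u\in S$ cannot increase this conditional entropy, which proves \eqref{eqn:theta}.

There is a vector $b'$ of the form $\pm Me_i$ with $\ell(b')=M$.
The translates of $S\setminus L_{-1}$ under $\Z b'$ partition $\Z^d$, and so do those of $S\setminus L_0=s(S_1\setminus L_0)$.
Hence the average of an $M$-periodic function over the finitely many $\Lambda$-orbits in either set is its mean.
By Lemma~\ref{lem:past}, both $\eta^+$ and $\eta^-$ have mean $h(\mu)$.
Likewise, the mean $h(\nu)$ of $\theta$ is its average over the $\Lambda$-orbits in $(S_0\setminus L_{-1})\cup(S_1\setminus L_0)$,since the translates of this set under $\Z b$ partition $\Z^d$.
So \eqref{eqn:theta} gives $h(\nu)\geq h(\mu)$.

Finally, give an edge $uv$ the level $(\ell(u)+\ell(v))/2$.
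The edges with level in $(a-M,a]$ lie in $S_0$.
Those with level in $(a,a+M]$ lie in $S_1$, and $s$ maps them bijectively onto the edges with level in $[a-M,a)$.
For an edge $uv$ in $S_j$, we have
\[
\E J\bigl(y(u),y(v)\bigr)=\E J\bigl(x(g_j(u)),x(g_j(v))\bigr).
\]
Averaging over $\Lambda$-orbits of edges as in the previous paragraph, we obtain $e(\nu)=e(\mu)$.
This proves (3).
\end{proof}

Next we choose the folds.
For $n,R\geq 1$, put $B_{n,R}=\{-R,\dots,n+R\}^d$, and note that $D_{n,R}\subseteq B_{n,R}$.
For a root $\alpha$, let $m(\alpha)$ be the maximum of $\langle\alpha,\cdot\rangle$ on $Q_n$.

\begin{lemma}
\label{lem:folds}
Let $n\geq 1$, let $R\geq 2$ be a power of $2$, and put $k=2d\log_2R+2d(d-1)$.
There are folds $\varphi_1,\dots,\varphi_k$, each of the form $\varphi_{\alpha,a}$ with $m(\alpha)<a\leq m(\alpha)+R$, such that the composites $\Phi_i=\varphi_i\circ\dots\circ\varphi_1$ satisfy the following.
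\begin{enumerate}[label=\emph{(\arabic*)}]
\item We have $Q_n\subseteq\Phi_i(B_{n,R})\subseteq B_{n,R}$ for all $i$, and $\Phi_k(B_{n,R})\subseteq B_{n,1}$.
\item We have $\Phi_k(v)=c(v)$ for all $v\in\partial D_{n,R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Folds of the stated form fix $Q_n$ pointwise.
We follow a point $v$ of $B_{n,R}$ through two stages, checking that it remains in $B_{n,R}$ and that no step changes $c(v)$ or the parity of $t(v)$.

In the first stage, we treat the $2d$ roots $\alpha=\pm e_i$ in turn.
For each of them, we apply $\varphi_{\alpha,m(\alpha)+w}$ for $w=R/2,R/4,\dots,1$, in this order.
Call $\langle\alpha,v\rangle-m(\alpha)$ the excess of $v$.
Inductively, the excess is at most $2w$ just before the fold with parameter $w$.
That fold replaces an excess $z\in(w,2w]$ by $2w-z\in[0,w)$, leaving the other coordinates alone, and it fixes points of excess at most $w$.
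Hence $c(v)$ and the parity of $t(v)$ are preserved.
At the end of this stage, the point lies in $B_{n,1}$.

In the second stage, we apply $\varphi_{\alpha,m(\alpha)+1}$ once for each of the $2d(d-1)$ roots $\alpha=\pm e_i\pm e_j$ with $i<j$, in any order.
Write $\alpha=\beta+\beta'$ with $\beta=\pm e_i$ and $\beta'=\pm e_j$, so that $m(\alpha)=m(\beta)+m(\beta')$.
This fold moves $v\in B_{n,1}$ exactly when
\[
\langle\beta,v\rangle=m(\beta)+1\quad\text{and}\quad\langle\beta',v\rangle=m(\beta')+1,
\]
and in that case it sends $v$ to $v-\alpha$.
So it brings two coordinates into $\{0,\dots,n\}$, keeps $c(v)$, and lowers $t(v)$ by $2$.
A coordinate in $\{0,\dots,n\}$ is never changed.
If two coordinates were outside this range at the end, they would have been unchanged throughout the stage, although one of the folds would have moved them.
Thus the final point has $t\leq 1$.

A point of $\partial D_{n,R}$ starts with the even value $t=R$, so it ends with $t=0$, that is, at $c(v)$.
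\end{proof}

\begin{proposition}
\label{prop:lift}
Let $n$, $R$, and $k$ be as in Lemma~\ref{lem:folds}, and put $M=2^{k+1}(n+2R)$.
For every invariant measure $\mu$, there is an $M$-periodic measure $\nu$ with the following properties.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item We have $\nu_{Q_n}=\mu_{Q_n}$.
\item If $f\in\Hom(B_{n,1},H)$ and $r=f|_{Q_n}$, then the pattern $\widehat r$ on $\partial D_{n,R}$ satisfies $\nu[\widehat r\,]\geq\mu[f]^{2^k}$.
\item We have $\df(\nu)\leq\df(\mu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $\mu^{(k)}=\mu$ as a $2(n+2R)$-periodic measure.
For $i=k,k-1,\dots,1$, let $\mu^{(i-1)}$ be obtained from $\mu^{(i)}$ and $\varphi_i$ by Proposition~\ref{prop:fold}.
The period doubles at each step, so $\nu=\mu^{(0)}$ is $M$-periodic, and it satisfies (3).

Put $A_0=B_{n,R}$ and $A_i=\Phi_i(B_{n,R})$.
Let $i\geq 1$ and $\varphi_i=\varphi_{\alpha,a}$.
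On $A_i$ we have $\langle\alpha,\cdot\rangle\leq a$, because $A_i$ lies in the image of $\varphi_i$.
On $B_{n,R}$, the function $\langle\alpha,\cdot\rangle$ varies by at most $2(n+2R)$, and its maximum is at least $a$.
Hence $A_i$ lies in the slab $S$ used in the construction of $\mu^{(i-1)}$.
Since $Q_n\subseteq A_i$, property (1) follows.

Define patterns $f_i$ on $A_i$ by $f_k=f|_{A_k}$ and $f_{i-1}=(f_i\circ\varphi_i)|_{A_{i-1}}$.
As $A_{i-1}\subseteq\varphi_i^{-1}(A_i)$, Proposition~\ref{prop:fold} gives $\mu^{(i-1)}[f_{i-1}]\geq\mu^{(i)}[f_i]^2$.
Therefore $\nu[f_0]\geq\mu[f]^{2^k}$.
Finally, $f_0=f\circ\Phi_k$ restricts to $\widehat r$ on $\partial D_{n,R}$ by Lemma~\ref{lem:folds}, and (2) follows.
\end{proof}

\section{Contraction of the box}
\label{sec:Contraction}
We now show that a pattern on the sphere which lifts to $Q_n$ imposes no restriction on the values in $Q_n$, apart from parity.
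Fix $n\geq 1$.
Define $\tau\colon Q_n\to Q_n$ by $\tau(0)=e_1$, and by $\tau(v)=v-e_i$ for $v\neq 0$, where $i$ is the least index with $v_i>0$.

\begin{lemma}
\label{lem:tau}
The map $\tau$ is a graph homomorphism, and $\tau(v)$ is adjacent to $v$ for every $v\in Q_n$.
Moreover, $\tau^{2dn}(v)$ equals $0$ if $\norm{v}$ is even, and $e_1$ if $\norm{v}$ is odd.
\end{lemma}
\begin{proof}
It is clear that $\tau(v)$ is adjacent to $v$.
Consider an edge with ends $v$ and $v+e_j$.
If $v=0$, their images are $e_1$ and $0$.
Otherwise, let $i$ be the least index with $v_i>0$.
The images are $v-e_i$ and $v-e_i+e_j$ if $j\geq i$, and they are $v-e_i$ and $v$ if $j<i$.
They are adjacent in each case.

Each application of $\tau$ lowers the $\ell^1$-norm by one until $0$ is reached, which takes $\norm{v}\leq dn$ steps.
After that, the iterates alternate between $e_1$ and $0$.
\end{proof}

Call $p,p'\in\Hom(Q_n,H)$ \emph{neighbors} if $p(v)$ and $p'(v)$ are adjacent in $H$ for every $v\in Q_n$.
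A \emph{walk of length $R$} in $\Hom(Q_n,H)$ is a sequence $p_0,\dots,p_R$ whose consecutive terms are neighbors.

\begin{lemma}
\label{lem:walk}
Let $p,r\in\Hom(Q_n,H)$ satisfy $p(0)\equiv r(0)$, and let $R\geq 4dn+2q+2$ be even.
Then there is a walk of length $R$ from $p$ to $r$.
\end{lemma}
\begin{proof}
For an edge $ab$ of $H$, let $\chi_{a,b}\in\Hom(Q_n,H)$ take the value $a$ at sites of even norm and $b$ at sites of odd norm.
By Lemma~\ref{lem:tau}, the sequence $p,p\circ\tau,\dots,p\circ\tau^{2dn}$ is a walk of length $2dn$ from $p$ to $\chi_{p(0),p(e_1)}$.
The same holds with $r$ in place of $p$.

A shortest even walk in $H$ from $p(0)$ to $r(0)$ has length at most $2q$, because it visits each vertex at most once at each parity of time.
Hence $H$ has a walk $a_0,a_1,\dots,a_{m+1}$, with $m$ even and $m\leq 2q+2$, such that
\[
a_0=a_2=p(0),\qquad a_1=p(e_1),\qquad a_m=r(0),\qquad a_{m+1}=r(e_1).
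\]
The homomorphisms $\chi_{a_i,a_{i+1}}$, for $0\leq i\leq m$, form a walk from $\chi_{p(0),p(e_1)}$ to $\chi_{r(0),r(e_1)}$.
Altogether we have a walk from $p$ to $r$ of even length at most $4dn+2q+2$.
Going from $p$ to $p\circ\tau$ and back increases the length by $2$, so we can make it equal to $R$.
\end{proof}

\begin{proposition}
\label{prop:fill}
Let $p$, $r$, and $R$ be as in Lemma~\ref{lem:walk}.
Then there is a homomorphism $D_{n,R}\to H$ which restricts to $p$ on $Q_n$ and to $\widehat r$ on $\partial D_{n,R}$.
\end{proposition}
\begin{proof}
Take a walk $p=p_0,p_1,\dots,p_R=r$, and define
\[
g(v)=p_{t(v)}\bigl(c(v)\bigr)\qquad(v\in D_{n,R}).
\]
This map has the required restrictions.
Let $u$ and $v$ be adjacent sites of $D_{n,R}$, differing in the $i$-th coordinate.
If both $u_i$ and $v_i$ belong to $\{0,\dots,n\}$, then $t(u)=t(v)$, while $c(u)$ and $c(v)$ are adjacent.
In this case, $g(u)$ and $g(v)$ are adjacent because $p_{t(u)}$ is a homomorphism.
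Otherwise, $c(u)=c(v)$ and $|t(u)-t(v)|=1$.
In this case, $g(u)$ and $g(v)$ are adjacent because $p_{t(u)}$ and $p_{t(v)}$ are neighbors.
\end{proof}

\section{Determining the support}
\label{sec:Determining}
The two preceding sections together show that an invariant measure of small deficiency sees every pattern.

\begin{theorem}
\label{thm:gap}
There is a constant $C=C(d,H,J)$ such that
\[
\mu[p]+\df(\mu)\geq\exp(-Cn^{3d})
\]
for every invariant measure $\mu$, every $n\geq 1$, and every $p\in\Hom(Q_n,H)$.
In particular, the support of every equilibrium state of $J$ is the whole of $X$.
\end{theorem}
\begin{proof}
All constants in this proof depend only on $d$, $H$, and $J$.
Let $R$ be the least power of $2$ with $R\geq 4dn+2q+2$, and let $k$, $M$, and $\nu$ be given by Proposition~\ref{prop:lift}.
Write $D=D_{n,R}$.
Then
\begin{equation}
\label{eqn:sizes}
R=O(n),\qquad |D|=O(n^d),\qquad 2^k=4^{d(d-1)}R^{2d}=O(n^{2d}),\qquad M=O(n^{2d+1}).
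\end{equation}

Every $x\in X$ satisfies $x(0)\equiv p(0)$ or $x(e_1)\equiv p(0)$.
These two events have the same probability under $\mu$, so the first has probability at least $1/2$.
Hence some $f\in\Hom(B_{n,1},H)$ satisfies
\[
f(0)\equiv p(0)\quad\text{and}\quad\mu[f]\geq\tfrac12\,q^{-(n+3)^d}.
\]
Put $r=f|_{Q_n}$ and $\mathcal{E}=\{\,g\in\Hom(D,H)\mid g|_{Q_n}=p\,\}$.
By Proposition~\ref{prop:fill}, the set $\mathcal{E}$ contains an extension of $\widehat r$.
Using Proposition~\ref{prop:lift}~(2), \eqref{eqn:gamma}, and \eqref{eqn:sizes}, we obtain
\[
\nu_D^*(\mathcal{E})\geq\nu[\widehat r\,]\,\gamma_{\widehat r}(\mathcal{E})
\geq\Bigl(\tfrac12\,q^{-(n+3)^d}\Bigr)^{2^k}\bigl(q\,e^{2d\max|J|}\bigr)^{-|D|}\geq\varepsilon,
\]
where $\varepsilon=\exp(-C'n^{3d})$ for a suitable constant $C'$.

On the other hand, the translates of $D$ under $M\Z^d$ are pairwise disjoint, since $M>n+2R$.
By Proposition~\ref{prop:lift}~(1) and~(3), we have $\nu_D(\mathcal{E})=\mu[p]$ and $\df(\nu)\leq\df(\mu)$.
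So Lemma~\ref{lem:resample} yields
\[
\varepsilon\leq\mu[p]+\sqrt{M^d\,\df(\mu)}.
\]
Thus $\mu[p]\geq\varepsilon/2$ or $\df(\mu)\geq\varepsilon^2/(4M^d)$.
Both $\mu[p]$ and $\df(\mu)$ are nonnegative, so the asserted inequality follows from \eqref{eqn:sizes}.

If $\mu$ is an equilibrium state, then $\df(\mu)=0$, and $\mu[p]>0$ for all $n$ and $p$.
Every nonempty open subset of $X$ contains a translate of such a cylinder $[p]$, so $\mu$ has full support.
\end{proof}

\begin{remark}
We do not know whether the exponent $3d$ is optimal, but it cannot be lowered below $d$.
Let $H$ be the complete graph on $q\geq 2$ vertices with all loops, and let $Y$ be the subshift obtained by forbidding one constant pattern on $Q_n$.
Harris's correlation inequality for independent uniform values gives $h(Y)\geq h(X)+\log\bigl(1-q^{-(n+1)^d}\bigr)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
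Take $J=0$.
Suppose that $p\in\Hom(Q_n,H)$ does not occur in $Y$, and let $\mu$ be an invariant measure on $Y$ with $h(\mu)=h(Y)$.
Then $\mu[p]=0$ and $\df(\mu)=h(X)-h(Y)$, so Theorem~\ref{thm:gap} gives the stated bound.
A proper subshift of $X$ is closed and invariant, and hence omits some such $p$.
Therefore $X$ is entropy minimal.
\end{proof}

For completeness, we include the standard deduction of the Garden of Eden theorem (cf.~\cite{MeSt01}).

\begin{proof}[Proof of Corollary~\ref{cor:GoE}]
Let $T$ be a cellular automaton on $X$.
By compactness, there is a cube $W=\{-\rho,\dots,\rho\}^d$ with $\rho\geq 1$ such that $T(x)(v)$ is determined by $x|_{v+W}$.

Suppose that $T$ is pre-injective.
At least $q^{-|\partial Q_n|}|\Hom(Q_n,H)|$ homomorphisms $Q_n\to H$ have the same restriction to $\partial Q_n$, and they extend to elements of $X$ which coincide outside $Q_n$.
The images of these elements are distinct and coincide outside $Q_n+W$.
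Letting $n\to\infty$ gives $h(T(X))\geq h(X)$, so $T(X)=X$ by Theorem~\ref{thm:main}.

Conversely, suppose that $x,y\in X$ differ exactly on a finite nonempty set $\Delta$ and that $T(x)=T(y)$.
Let $B$ be a box containing $\Delta+W+W$.
In any element of $X$, replacing a translate of $x|_B$ by the same translate of $y|_B$ produces an element of $X$ with the same image under $T$.
Order $V(H)$ so that $y(v)<x(v)$ at the lexicographically first site $v$ of $\Delta$.
Starting from $z\in X$, perform such replacements inside $\{-N,\dots,N\}^d$ for as long as possible.
Each replacement makes the pattern on this cube lexicographically smaller, so the process ends at some $z_N\in X$ with $T(z_N)=T(z)$.
Any limit point of $(z_N)_N$ has image $T(z)$ and belongs to the set $Y$ of elements of $X$ containing no translate of $x|_B$.
Thus $Y$ is a proper subshift with $T(Y)=T(X)$.
By Theorem~\ref{thm:main}, $h(T(X))\leq h(Y)<h(X)$, and $T$ is not surjective.
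\end{proof}

\end{document}
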